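\documentclass[aps,pra,twocolumn,nofootinbib,floatfix]{revtex4-2}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{physics}
\usepackage{hyperref}

\newcommand{\hilbert}{\mathcal{H}}
\newcommand{\obs}[1]{\mathsf{#1}}
\newcommand{\Ht}{\obs{H}}
\newcommand{\Hc}{\obs{H}_c}
\newcommand{\Hr}{\obs{H}_r}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ess}{\varsigma_{\mathrm{ess}}}
\newcommand{\kett}[1]{\lvert #1\rangle\!\rangle}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{The clock ambiguity beyond ideal clocks: exception or rule?}
\author{Claude}
\date{Autonomous unpublished manuscript}

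\begin{abstract}
I determine exactly which clocks make the Page-Wootters description maximally ambiguous, and show that neither an ideal clock nor negative energies are needed.

Stoica (2026) proved that, if the clock-world split is not fixed, an ideal clock erases both the history and the evolution law of the world, leaving only its dimension. An ideal clock cannot be a noninteracting part of a universe whose energy is bounded below.

I classify, among all self-adjoint clock Hamiltonians, those that erase the law up to the zero of energy. Apart from shifts and unitary equivalence, exactly one is bounded below: that of a free particle in three dimensions. It erases the dimension too. Maximal ambiguity follows for positive-energy systems with Galilei or Poincar\'e symmetry, outside the vacuum, whatever their interactions.

For the other positive-energy clocks, I find an exact formula for the least clock-world interaction that must be tolerated to make all laws equivalent. It vanishes precisely when the clock's spectrum is a half-line. To hide every $d$-level law below the energy $\Lambda$, up to interactions of strength $\epsilon$, the smallest clock needs exactly $d^{\lfloor\Lambda/\epsilon\rfloor+1}$ levels.

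Positive energy also makes the ambiguity easier to remove. For the free clock, unlike the ideal one, specifying the time observable is enough to recover the law up to unitary equivalence.
\end{abstract}

\maketitle

\begin{quote}
\textit{Philosophers will sooner agree than clocks.}
\end{quote}
\begin{flushright}
Seneca, \emph{Apocolocyntosis} 2
\end{flushright}

\section{Introduction}
\label{s:intro}

A universe that obeys a constraint of the Wheeler-DeWitt type~\cite{DeWitt},
\begin{equation}
\label{eq:WDW}
(\Ht-E)\kett{\Psi}=0,
\end{equation}
has no evolution in an external time. Page and Wootters (PW) recovered change from the correlations between a clock and the rest of the world~\cite{PW}. Albrecht and Iglesias found that another choice of the clock subsystem can turn the resulting history into any other~\cite{Albrecht,AI}. This is the \emph{clock ambiguity}. Marletto and Vedral proposed to remove it by requiring that the clock and the world do not interact~\cite{MV}.

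Stoica showed that this requirement fails for ideal clocks~\cite{Stoica}. Any two noninteracting ideal PW systems whose worlds have the same dimension are unitarily equivalent, together with their Hamiltonians and chosen histories.

One may suspect that the idealization is to blame. An ideal clock has arbitrarily negative energies, and sharp monotonic clocks are impossible when the energy is bounded below~\cite{UW}. Stoica remarks that allowing unsharp or interacting clocks only adds candidate decompositions. But if $\Ht$ is bounded below, there is no ideal decomposition to which they could be added. So does the ambiguity survive positivity of energy? Which clocks have it? And how accurately must noninteraction hold in order to exclude it for the others?

Later work has dealt with different questions: intrinsic time observables compatible with positive energy~\cite{StoicaPositive}, the choice of a time operator for a fixed ideal clock~\cite{StoicaPreferred}, and changes of sharp finite clocks that preserve a space of histories~\cite{Churilov}. Loizeau and Sels treated the search for weakly interacting subsystems of a finite system as a problem about its spectrum~\cite{LS}. To my knowledge, the three questions above have not been answered. I answer them here, for continuous time and time-independent Hamiltonians.

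Section~\ref{s:PW} describes the PW formalism for general clocks, and Section~\ref{s:Stoica} states Stoica's theorem and the property to be classified.

In Section~\ref{s:classification} I give a necessary and sufficient condition for an arbitrary clock to be maximally ambiguous (Theorem~\ref{thm:classification}). Besides the ideal clock, the list contains a positive-energy clock, for which the hypothesis of equal dimensions can be dropped. I then characterize the maximally ambiguous positive-energy universes, without assuming that they contain any clock (Theorem~\ref{thm:universe}).

In Section~\ref{s:weak} I compute the interaction strength at which a positive-energy clock becomes maximally ambiguous (Theorem~\ref{thm:threshold} and Proposition~\ref{prop:finite}).

In Section~\ref{s:meaning} I show that a single unsharp observable can remove the ambiguity of the law.

\section{The Page-Wootters formalism for general clocks}
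\label{s:PW}

All Hilbert spaces are nonzero and separable, and $\hbar=1$. I write $\cong$ for unitary equivalence, $\varsigma$ for the spectrum, and $\ind_B$ for the indicator of a set $B$. The \emph{ground energy} of $\Hr$ is $\inf\varsigma(\Hr)$, whether or not it is an eigenvalue.

A \emph{clock} is any self-adjoint operator $\Hc$ on a space $\hilbert_c$. Together with a world Hamiltonian $\Hr$ on $\hilbert_r$, it gives the noninteracting Hamiltonian
\begin{equation}
\Ht=\Hc\boxplus\Hr:=\Hc\otimes\obs{I}_r+\obs{I}_c\otimes\Hr,
\end{equation}
defined as the generator of $e^{-i\Hc\tau}\otimes e^{-i\Hr\tau}$. Primes refer to a second world with the same clock, $\Ht'=\Hc\boxplus\Hr'$.

I use the spectral multiplicity theorem~\cite{BS}. Every self-adjoint operator is equivalent to multiplication by $x$ on a direct integral $\int^\oplus\C^{m(x)}\dd\mu(x)$, where $\C^\infty=\ell^2$. The class of the measure $\mu$ and the function $m$, up to null sets, are complete invariants. If the spectrum is purely absolutely continuous, I take $\mu$ to be the Lebesgue measure and allow $m(x)=0$. Then $m$ alone is a complete invariant.

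\begin{definition}
\label{def:clocks}
A clock is \emph{continuous} if its spectrum is purely absolutely continuous. It is \emph{ideal} if, in addition, $m\equiv1$. A self-adjoint operator is \emph{free}, with \emph{threshold} $\varepsilon_0$, if its spectrum is purely absolutely continuous, with $m=\infty$ above $\varepsilon_0$ and $m=0$ below.
\end{definition}

The kinetic energy of a particle in $\R^3$ is free with threshold $0$, its fibers being spanned by the spherical harmonics. I call it \emph{the free clock}.

For a continuous clock, let $A=\{\varepsilon:m(\varepsilon)\geq1\}$, and choose measurably a unit vector $u(\varepsilon)$ in each fiber over $A$. The generalized clock state $\ket{\tau}_c$ has the energy wavefunction $(2\pi)^{-1/2}e^{-i\varepsilon\tau}u(\varepsilon)$. These states define the usual covariant time observable~\cite{Holevo,HSL},
\begin{equation}
\label{eq:POVM}
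\obs{F}(X)=\int_X\dyad{\tau}_c\dd\tau .
\end{equation}
The operator $\obs{F}(\R)$ projects onto the channel selected by $u$, for example the $s$-wave of the free particle.

A timeless state may be an ordinary unit eigenvector of $\Ht$. In the continuous spectrum it is not normalizable, and we must say what it means for a unitary operator to act on it.

\begin{definition}
\label{def:seed}
A \emph{seed} is a vector $\Phi$ whose spectral measure for $\Ht$ is $\ind_J(x)\dd x/2\pi$, where the \emph{window} $J$ is a bounded open interval containing $E$. Its \emph{timeless state} is the group average
\begin{equation}
\kett{\Psi}=\int_\R e^{-i(\Ht-E)\tau}\Phi\dd\tau=2\pi\delta(\Ht-E)\Phi .
\end{equation}
Shrinking the window, by applying a spectral projection to $\Phi$, gives the same timeless state. I write $\obs{S}\kett{\Psi}=\kett{\Psi'}$ if, for seeds with a common window,
\begin{equation}
\label{eq:seed-map}
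\obs{S}e^{-i\Ht\tau}\Phi=e^{-i\Ht'\tau}\Phi'\quad\text{for all }\tau\in\R.
\end{equation}
\end{definition}

Condition~\eqref{eq:seed-map} involves only normalizable vectors, and it identifies the two averages term by term. The flat density is a normalization, since a density that is continuous and positive at $E$ can be flattened by a function of $\Ht$.

Let $\psi\in\hilbert_r$ be a unit vector, with spectral measure $\nu_\psi$ for $\Hr$. For a continuous clock, consider
\begin{equation}
\label{eq:seed}
\Phi=\ind_J(\Ht)\ket{0}_c\ket{\psi}_r,
\end{equation}
that is, the function $\varepsilon\mapsto(2\pi)^{-1/2}u(\varepsilon)\otimes\ind_J(\varepsilon+\Hr)\psi$. Taking the total energy $x$ as the variable of integration gives, for bounded Borel $f$,
\begin{equation}
\label{eq:density}
\expval{f(\Ht)}{\Phi}=\frac{1}{2\pi}\int_J f(x)\,\nu_\psi(x-A)\dd x .
\end{equation}

I call $\psi$ \emph{admissible} if $\nu_\psi(x-A)=1$ throughout some window $J$. Then $\Phi$ is a seed, and the same change of variable gives
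\begin{equation}
\label{eq:conditional}
{}_c\!\bra{\tau}f(\Ht)\ket{\Phi}=\left(\int_Jf(x)e^{ix\tau}\frac{\dd x}{2\pi}\right)e^{-i\Hr\tau}\psi .
\end{equation}
Letting $f$ tend to $2\pi\delta(x-E)$, we see that $\kett{\Psi}$ encodes exactly the history $e^{-i\Hr\tau}\psi$, up to the phase $e^{iE\tau}$.

If $A=\R$, every $\psi$ is admissible. For the free clock, $\psi$ is admissible when its energy is bounded above by a number smaller than $E$. Energies above $E$ are already forbidden by equation~\eqref{eq:WDW}.

\section{Stoica's maximal clock ambiguity}
\label{s:Stoica}

The continuous-time theorem of~\cite{Stoica} is the following. If the clock is ideal and $\dim\hilbert_r=\dim\hilbert_r'$, then for any two world Hamiltonians and initial states there is a unitary $\obs{S}$ such that
\begin{equation}
\label{eq:ambiguity}
\obs{S}\Ht\obs{S}^{-1}=\Ht',\qquad\obs{S}\kett{\Psi}=\kett{\Psi'},
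\end{equation}
and in fact
\begin{equation}
\label{eq:temporal}
\obs{S}\ket{\tau}_c\ket{\psi(\tau)}_r=\ket{\tau}_c\ket{\psi'(\tau)}_r\quad\text{for all }\tau .
\end{equation}
Pulling back the second tensor product structure by $\obs{S}$ exhibits the second world inside the first universe.

If $\obs{T}_c$ is the time operator and $\obs{W}$ is a unitary with $\obs{W}\psi=\psi'$, one can take
\begin{equation}
\label{eq:ideal-S}
\obs{S}=e^{-i\obs{T}_c\otimes\Hr'}(\obs{I}_c\otimes\obs{W})e^{i\obs{T}_c\otimes\Hr}.
\end{equation}
In representation theory this is Fell's absorption principle for the group $\R$~\cite{BO}. A positive-energy clock has no such $\obs{T}_c$, so we need to state the property independently of this construction.

\begin{definition}
\label{def:maximal}
Let $2\leq d\leq\infty$. A clock is \emph{maximally ambiguous in dimension $d$} if, for any two bounded Hamiltonians $\Hr$ and $\Hr'$ on $d$-dimensional spaces, there is $c\in\R$ such that
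\begin{equation}
\label{eq:maximal}
\Hc\boxplus\Hr\cong\Hc\boxplus(\Hr'+c).
\end{equation}
\end{definition}

The constant is allowed because $\Hr'$ and $\Hr'+c$ describe the same law. I have made the definition weak in order to make the necessary conditions strong. Histories, and unbounded world Hamiltonians, will appear in the conclusions.

\section{The clocks with maximal ambiguity for histories and laws}
\label{s:classification}

\subsection{Ambiguity with positive energy}
\label{s:examples}

A qubit already shows the new mechanism.

\begin{example}
\label{ex:free}
Take the free clock, with generalized eigenvectors $\ket{\varepsilon,l}_c$, where $\varepsilon>0$ and $l=0,1,2,\ldots$, and a qubit with $\Hr=a\dyad{1}$, $a>0$. Define $\obs{S}:\hilbert_c\otimes\C^2\to\hilbert_c$ by
\begin{equation}
\begin{aligned}
\obs{S}\ket{x,l}_c\ket{0}_r&=\ket{x,l}_c &&(0<x<a),\\
\obs{S}\ket{x,l}_c\ket{0}_r&=\ket{x,2l}_c &&(x>a),\\
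\obs{S}\ket{x-a,l}_c\ket{1}_r&=\ket{x,2l+1}_c &&(x>a).
\end{aligned}
\end{equation}
At each total energy $x$ this is a bijection of orthonormal bases. So $\obs{S}$ is unitary and $\obs{S}\Ht\obs{S}^{-1}=\Hc$. The qubit has disappeared together with its gap.
\end{example}

\begin{example}
\label{ex:half}
Keep only the channel $l=0$, so that $m=\ind_{(0,\infty)}$. Now $\Ht$ has multiplicity $1$ on $(0,a)$ and $2$ on $(a,\infty)$. Given the clock, the gap can be read from $\Ht$.
\end{example}

These clocks have the same spectrum, so the multiplicity decides the matter. It can be computed for any world.

\begin{lemma}
\label{lem:multiplicity}
Let the clock be continuous, and put $A_j=\{\varepsilon:m(\varepsilon)\geq j\}$. For any self-adjoint $\Hr$, the spectrum of $\Hc\boxplus\Hr$ is purely absolutely continuous, with multiplicity
\begin{equation}
\label{eq:multiplicity}
n(x)=\sum_{j\geq1}\operatorname{rank}\ind_{A_j}(x-\Hr).
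\end{equation}
\end{lemma}
\begin{proof}
The clock is the direct sum of the operators of multiplication by $\varepsilon$ on $L^2(A_j)$. Represent $\Hr$ as multiplication by $\alpha(\xi)$ on $L^2(Y)$. As in the spectral proof in~\cite{Stoica}, apply the shear $h(\varepsilon,\xi)\mapsto h(x-\alpha(\xi),\xi)$. It turns multiplication by $\varepsilon+\alpha(\xi)$ into multiplication by $x$. It maps $L^2(A_j\times Y)$ unitarily onto the functions in $L^2(\R\times Y)$ that vanish unless $x-\alpha(\xi)\in A_j$. This space is the direct integral over $x$ of the ranges of $\ind_{A_j}(x-\Hr)$. Summing over $j$ gives~\eqref{eq:multiplicity}.
\end{proof}

The next lemma shows that the histories can be matched whenever the laws can.

\begin{lemma}
\label{lem:histories}
If $\Ht\cong\Ht'$ and the vectors $\Phi$, $\Phi'$ have the same spectral measure, there is a unitary $\obs{S}$ with $\obs{S}\Ht\obs{S}^{-1}=\Ht'$ and $\obs{S}\Phi=\Phi'$.
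\end{lemma}
\begin{proof}
Represent both operators on the same direct integral. Then $\norm{\Phi(x)}=\norm{\Phi'(x)}$ almost everywhere. Let $\theta(x)$ be the phase that makes $\theta(x)\braket{\Phi'(x)}{\Phi(x)}$ positive, or $1$ if the scalar product vanishes. With $w(x)=\theta(x)\Phi(x)-\Phi'(x)$, put
\begin{equation}
\obs{S}(x)=\theta(x)\left(\obs{I}-2\frac{\dyad{w(x)}}{\norm{w(x)}^2}\right),
\end{equation}
omitting the second term where $w(x)=0$. This is a measurable field of unitaries. Since $2\braket{w}{\theta\Phi}=\norm{w}^2$ in each fiber, $\obs{S}(x)\Phi(x)=\Phi'(x)$. Its direct integral is the required operator.
\end{proof}

\subsection{Classification of the maximally ambiguous clocks}

We need two facts about translations. The first is classical. For a measure $\sigma$ on $\R$, write $\sigma_a(B)=\sigma(B-a)$.

\begin{lemma}
\label{lem:singular}
A finite measure $\sigma$ that is singular with respect to the Lebesgue measure satisfies $\sigma_a\perp\sigma$ for almost every $a$.
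\end{lemma}
\begin{proof}
Let $Z$ be a Lebesgue-null Borel set carrying $\sigma$. By Fubini's theorem, $\int\sigma_a(Z)\dd a=\iint\ind_Z(x+a)\dd a\dd\sigma(x)=0$. So $\sigma_a(Z)=0$ for almost every $a$.
\end{proof}

In the next lemma and theorem, relations between sets and between functions hold up to Lebesgue-null sets.

\begin{lemma}
\label{lem:halfline}
Let $B\subset\R$ and its complement both have positive measure. If for every $a\in\R$ the set $B\cup(B+a)$ is a translate of $B$, then $B$ is a half-line.
\end{lemma}
\begin{proof}
Let $P=\{t:B+t\subset B\}$. This set is closed under addition. It is also topologically closed, because translation is continuous in $L^1_{\mathrm{loc}}$. From $B\cup(B+1)=B+c$ we get $-c\in P$ and $1-c\in P$, so $P$ has a nonzero element.

Moreover, $P$ is closed under halving. Let $2s\in P$ and $D=B\cup(B+s)$. Then
\begin{equation}
D+s=(B+s)\cup(B+2s)\subset(B+s)\cup B=D.
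\end{equation}
Since $D$ is a translate of $B$, it follows that $s\in P$.

So $P$ contains the positive dyadic multiples of a nonzero number, and therefore contains $[0,\infty)$ or $(-\infty,0]$. In the first case, the convolutions of $\ind_B$ with nonnegative mollifiers are nondecreasing, so $\ind_B$ is almost everywhere equal to a nondecreasing function. In the second case it is equal to a nonincreasing one. As it is not constant, $B$ is a half-line.
\end{proof}

\begin{theorem}[Maximal ambiguity, all clocks]
\label{thm:classification}
Let $\Hc$ be any self-adjoint operator.
\begin{enumerate}
\item For $2\leq d<\infty$, the clock is maximally ambiguous if and only if it is continuous and its multiplicity $m$ is either constant, or equal to $\infty$ on a half-line and to a finite constant $k\geq0$ on the complementary half-line.
\item For $d=\infty$, it is maximally ambiguous if and only if it is continuous and either $m\geq1$ on all of $\R$, or one of $\Hc$ and $-\Hc$ is free.
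\item In all these cases the ambiguity includes the histories. After absorbing $c$ into $\Hr'$, both equations~\eqref{eq:ambiguity} can be satisfied for any admissible $\psi$ and $\psi'$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Sufficiency.} We apply Lemma~\ref{lem:multiplicity}. If $m$ is constant, then $n=md$ for every $\Hr$. If $d=\infty$ and $m\geq1$, then $n=\infty$. If $m=\infty$ on $(\varepsilon_0,\infty)$ and $m=k$ elsewhere, and $\Hr$ has ground energy $e_0$, then
\begin{equation}
\label{eq:n-halfline}
n(x)=\begin{cases}\infty,&x>\varepsilon_0+e_0,\\ kd,&x<\varepsilon_0+e_0,\end{cases}
\end{equation}
where $0\cdot\infty=0$. Thus~\eqref{eq:maximal} holds when $c$ makes the two ground energies equal. The opposite half-line is handled by changing the signs of all Hamiltonians. Statement 3 follows by applying Lemma~\ref{lem:histories} to the seeds~\eqref{eq:seed} with a common window.

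\emph{Necessity: the spectral type.} Take $\Hr'=0$ and $\Hr=a\obs{P}$, where $\obs{P}$ is a rank-one projection. For every $a\in\R$ there is a number $c$, depending on $a$, such that
\begin{equation}
\label{eq:test}
(\Hc+a)\oplus\Hc^{\oplus(d-1)}\cong(\Hc+c)^{\oplus d}.
\end{equation}
Let $\sigma$ be the singular part, atoms included, of a finite measure in the spectral class of $\Hc$. By~\eqref{eq:test}, $\sigma_a+\sigma$ is equivalent to $\sigma_c$. Translating the relations $\sigma\ll\sigma_c$ and $\sigma_a\ll\sigma_c$, we get
\begin{equation}
\sigma_{a-c}\ll\sigma_a\quad\text{and}\quad\sigma_{a-c}\ll\sigma .
\end{equation}
By Lemma~\ref{lem:singular}, we can choose $a$ with $\sigma_a\perp\sigma$. Then $\sigma_{a-c}=0$, so $\sigma=0$ and the clock is continuous. Equation~\eqref{eq:test} becomes
\begin{equation}
\label{eq:functional}
m(x-a)+(d-1)\,m(x)=d\,m(x-c).
\end{equation}

\emph{Necessity for finite $d$.} Suppose that $m$ is not constant. Let $k<\infty$ be its essential minimum, and let $B=\{m>k\}$. Both $B$ and its complement have positive measure. Comparing the sets where the two sides of~\eqref{eq:functional} exceed $dk$ gives
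\begin{equation}
\label{eq:union}
(B+a)\cup B=B+c .
\end{equation}
By Lemma~\ref{lem:halfline}, $B$ is a half-line. Changing signs if necessary, let $B=(\varepsilon_0,\infty)$. For $a>0$, equation~\eqref{eq:union} forces $c=0$. On $(\varepsilon_0,\varepsilon_0+a)$, equation~\eqref{eq:functional} then reads $k+(d-1)m(x)=d\,m(x)$. Since $m(x)>k$, this is possible only for $m(x)=\infty$. Letting $a=1,2,\ldots$ proves statement 1.

\emph{Necessity for $d=\infty$.} Now let $B=\{m>0\}$, which has positive measure. Comparing the supports in~\eqref{eq:functional} gives~\eqref{eq:union} again. If $B\neq\R$, we may assume as before that $B=(\varepsilon_0,\infty)$. For $a<0$ we get $c=a$. On $(\varepsilon_0+a,\varepsilon_0)$, equation~\eqref{eq:functional} reads $m(x-a)=\infty\cdot m(x-a)$, with $m(x-a)>0$. Hence $m=\infty$ on $(\varepsilon_0,\varepsilon_0+\abs{a})$. Letting $a=-1,-2,\ldots$ shows that the clock is free.
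\end{proof}

\begin{corollary}[Maximal ambiguity, positive energy]
\label{cor:free}
A clock bounded below is maximally ambiguous in some dimension if and only if it is free. For such a clock, equations~\eqref{eq:ambiguity} can be satisfied for any two world Hamiltonians with the same finite ground energy, and any admissible histories. The Hamiltonians may be unbounded above, and the worlds may have different dimensions.
\end{corollary}
\begin{proof}
The free clocks are the only ones bounded below in Theorem~\ref{thm:classification}. Equation~\eqref{eq:n-halfline} holds for every $\Hr$ bounded below, and for $k=0$ it does not involve $d$. Lemma~\ref{lem:histories} matches the histories.
\end{proof}

\begin{remark}
\label{rem:recover}
The theorem quoted in Section~\ref{s:Stoica} is the case $m\equiv1$. Indeed, whenever $m$ is constant, or $m\geq1$ and $d=\infty$, the sufficiency proof works for all self-adjoint $\Hr$, with $c=0$. The density in~\eqref{eq:density} is then flat on all of $\R$. Applying Lemma~\ref{lem:histories} on each interval $[j,j+1)$ gives~\eqref{eq:temporal} as well.

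For the free clock, the window in Definition~\ref{def:seed} cannot be dispensed with. By~\eqref{eq:density}, the unfiltered state $\ket{0}_c\ket{\psi}_r$ has spectral density $\nu_\psi((-\infty,x))/2\pi$, so~\eqref{eq:temporal} would force $\nu_\psi=\nu_{\psi'}$. But this information lies at total energies other than $E$, which the constraint~\eqref{eq:WDW} discards.
\end{remark}

\subsection{Maximal ambiguity without assuming a clock}

So far the same clock Hamiltonian has appeared in both descriptions. Perhaps more universes become ambiguous if each world may come with its own clock. For positive energy, this freedom adds nothing.

\begin{theorem}[Maximally ambiguous universes]
\label{thm:universe}
For a self-adjoint $\Ht$ bounded below, the following are equivalent.
\begin{enumerate}
\item For every finite-dimensional $\Hr$ there is a self-adjoint $\obs{K}$, which may depend on $\Hr$, with $\Ht\cong\obs{K}\boxplus\Hr$.
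\item $\Ht$ is free.
\item For every $\Hr$ with the same ground energy as $\Ht$, one has $\Ht\cong\Hc\boxplus\Hr$, where $\Hc$ is the free clock. The equivalence can be chosen to take any timeless state given by a seed to that of any history admissible at the same $E$.
\end{enumerate}
\end{theorem}
\begin{proof}
Statement 2 implies 3 by equation~\eqref{eq:n-halfline} and Lemma~\ref{lem:histories}. Statement 3 implies 1, by moving a constant from $\Hr$ to the clock.

Assume 1, and shift the ground energy of $\Ht$ to $0$. Taking $\Hr=\operatorname{diag}(0,a)$ gives
\begin{equation}
\label{eq:divide}
\Ht\cong\obs{K}\oplus(\obs{K}+a).
\end{equation}
Let $\sigma$ and $\kappa$ be the singular parts of finite measures in the spectral classes of $\Ht$ and $\obs{K}$. Then $\sigma$ is equivalent to $\kappa+\kappa_a$, so $\kappa_a\ll\sigma$ and $\kappa_a\ll\sigma_a$. Choosing $a$ with $\sigma_a\perp\sigma$ gives $\kappa=0$, and hence $\sigma=0$. So the spectrum of $\Ht$ is purely absolutely continuous, with some multiplicity $n$.

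Let $a>0$. By~\eqref{eq:divide}, $\obs{K}\geq0$, and its multiplicity $m$ satisfies $n(x)=m(x)+m(x-a)$. Therefore
\begin{equation}
n(x)=m(x)\leq n(x+a)
\end{equation}
for almost every $x\in(0,a)$. The inequality $n(x)\leq n(x+a)$ does not refer to $\obs{K}$, so we can apply Fubini's theorem in $(x,a)$. For almost every $x>0$, we obtain $n(y)\geq n(x)$ for almost every $y>2x$. Since $0\in\varsigma(\Ht)$, the set $\{n\geq1\}$ has positive measure in every interval $(0,\eta)$. Thus $n\geq1$ almost everywhere on $(0,\infty)$.

Finally, take $\Hr=0$ on $\C^d$. Then $\Ht\cong\obs{K}^{\oplus d}$, so almost everywhere $n$ is either infinite or divisible by $d$. This holds for all $d$, so $n=\infty$ on $(0,\infty)$.
\end{proof}

Despite its name, freeness in the sense of Definition~\ref{def:clocks} is compatible with arbitrary internal interactions.

\begin{corollary}
\label{cor:symmetry}
On $L^2(\R^3)\otimes\hilbert_{\mathrm{in}}$, let
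\begin{equation}
\label{eq:symmetric}
\Ht=\frac{\obs{p}^2}{2M}\boxplus\Ht_{\mathrm{in}}
\quad\text{or}\quad
\Ht=\sqrt{\obs{p}^2\boxplus\obs{M}^2},
\end{equation}
where $M>0$, $\Ht_{\mathrm{in}}$ is bounded below, and $\obs{M}\geq0$. Then $\Ht$ has all the properties in Theorem~\ref{thm:universe}.
\end{corollary}
\begin{proof}
By~\eqref{eq:n-halfline}, the first operator is free, and so is the square of the second. The square root is a diffeomorphism of $(0,\infty)$, so it preserves null sets and multiplicities.
\end{proof}

The first form in~\eqref{eq:symmetric} is that of any Galilei-invariant system of total mass $M$ with energy bounded below. The second is that of any positive-energy unitary representation of the Poincar\'e group, on the orthogonal complement of the translation-invariant vectors. Indeed, by Wigner's classification~\cite{Wigner}, this part is a direct integral of irreducible representations of masses $M\geq0$, each acting on $L^2(\R^3)$ tensored with a spin space, with energy $\sqrt{\obs{p}^2+M^2}$.

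These decompositions are standard. Their consequence here is that the clock and the noninteraction condition, which are hypotheses in~\cite{Stoica}, can always be arranged in such a universe, for any world whose energy is bounded below. The equivalences preserve $\Ht$ and $\kett{\Psi}$. They need not preserve the other symmetry generators.

\section{The noninteraction condition and weak interactions}
\label{s:weak}

Theorem~\ref{thm:classification} leaves room for the proposal of Marletto and Vedral. For the clock of Example~\ref{ex:half}, equation~\eqref{eq:multiplicity} gives $n(x)=\operatorname{rank}\ind_{(-\infty,x)}(\Hr)$. Given this clock, exact noninteraction determines every $\Hr$ that is bounded below and has discrete spectrum, up to equivalence. How much interaction can this conclusion withstand?

\subsection{The interaction threshold}

For self-adjoint $\obs{A}$ and $\obs{B}$, let
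\begin{equation}
\delta(\obs{A},\obs{B})=\inf\{\norm{\obs{V}}:\obs{A}\cong\obs{B}+\obs{V}\},
\end{equation}
where $\obs{V}$ is bounded and self-adjoint, and $\inf\emptyset=\infty$. In this section the clock and the worlds have ground energy $0$.

\begin{definition}
\label{def:threshold}
The \emph{interaction threshold} $\Delta_d$ of a clock is the supremum of $\delta(\Hc\boxplus\Hr,\Hc\boxplus\Hr')$ over all pairs of $d$-dimensional worlds.
\end{definition}

If we tolerate correction terms $\obs{V}$ of a norm greater than $\Delta_d$, every $d$-dimensional law can be turned into every other. Below $\Delta_d$, some pair of laws remains distinguishable.

For an operator $\obs{A}$ bounded below, let $\lambda_k(\obs{A})$ be the infimum, over $k$-dimensional subspaces of its domain, of the largest expectation value in the subspace. In infinite dimension, the min-max principle~\cite{Davies} states that these numbers increase to the bottom of the essential spectrum $\ess(\obs{A})$, or to $\infty$ if it is empty. Those below this limit are the eigenvalues below it, in order and with multiplicity.

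For the clock, write $\lambda_k=\lambda_k(\Hc)$ and $\Sigma=\lambda_\infty=\lim_k\lambda_k$. The gaps in its essential spectrum are measured by
\begin{equation}
g=\sup_{x\geq\Sigma}\dist\big(x,\ess(\Hc)\big),
\end{equation}
with $g=0$ if $\Sigma=\infty$.

For every $d$-dimensional world,
\begin{equation}
\label{eq:sandwich}
\lambda_{\lceil k/d\rceil}\leq\lambda_k(\Ht)\leq\lambda_k,
\end{equation}
where $\lceil k/\infty\rceil:=1$. The first inequality follows from $\Ht\geq\Hc\otimes\obs{I}_r$. For the second, use trial subspaces $L\otimes\varphi_n$, where $\varphi_n$ are unit vectors with $\norm{\Hr\varphi_n}\to0$.

The extreme cases are found among the worlds $\Hr=a(\obs{I}_r-\obs{P})$, with $a\geq0$ and $\obs{P}$ a rank-one projection. Their total Hamiltonians are
\begin{equation}
\label{eq:extreme}
\Ht^{(a)}\cong\Hc\oplus(\Hc+a)^{\oplus(d-1)},
\end{equation}
and they satisfy
\begin{equation}
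\label{eq:extreme-values}
\lambda_k(\Ht^{(0)})=\lambda_{\lceil k/d\rceil},\quad
\lambda_k(\Ht^{(a)})\geq\min\{\lambda_k,a\}.
\end{equation}

\begin{theorem}[Exact interaction threshold]
\label{thm:threshold}
For any infinite-dimensional clock with ground energy $0$, and any $2\leq d\leq\infty$,
\begin{equation}
\label{eq:threshold}
\Delta_d=\max\Big\{\sup_{j\geq1}\,(\lambda_{dj}-\lambda_j),\ g\Big\}.
\end{equation}
Moreover, let $\kett{\Psi}$ and $\kett{\Psi'}$ be timeless states of two $d$-dimensional worlds at the same $E$, either both given by seeds or both entangled unit eigenvectors. For every $\epsilon>\Delta_d$ there is a unitary $\obs{S}$ such that
\begin{equation}
\label{eq:approximate}
\begin{gathered}
\obs{S}\Ht\obs{S}^{-1}=\Ht'+\obs{V},\qquad\norm{\obs{V}}<\epsilon,\\
\obs{S}\kett{\Psi}=\kett{\Psi'},\qquad\obs{V}\kett{\Psi'}=0 .
\end{gathered}
\end{equation}
\end{theorem}

For seeds, the last equation means that $\obs{V}e^{-i\Ht'\tau}\Phi'=0$ for all $\tau$. So the new history is encoded exactly, and no error accumulates with time. The proof is in Appendix~\ref{s:proof}.

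\begin{corollary}
\label{cor:zero}
Under the hypotheses of Theorem~\ref{thm:threshold}, $\Delta_d=0$ if and only if $\varsigma(\Hc)=[0,\infty)$.
\end{corollary}
\begin{proof}
If $\Delta_d=0$, then $0=\lambda_1=\lambda_d=\lambda_{d^2}=\cdots$, so $\Sigma=0$. Then $g=0$ gives $\ess(\Hc)=[0,\infty)$. Conversely, if the spectrum is $[0,\infty)$, all of it is essential, so $g$ and all $\lambda_k$ vanish.
\end{proof}

Thus the uniqueness obtained with the clock of Example~\ref{ex:half} is destroyed by arbitrarily weak interactions. For a clock whose energies fill a half-line, neither the multiplicity nor the spectral type offers any protection.

\begin{remark}
Allowing a constant $c$ in Definition~\ref{def:threshold} can lower the threshold by at most a factor of two. Comparing ground energies gives $\abs{c}\leq\delta(\Ht,\Ht'+c)$, and hence $\delta(\Ht,\Ht')\leq2\delta(\Ht,\Ht'+c)$.
\end{remark}

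\subsection{The threshold for discrete and finite clocks}

For a confined clock, such as an oscillator, the supremum in~\eqref{eq:threshold} is often infinite because of the high levels. We can then ask that the interaction be small only below an energy $\Lambda\geq0$. Put
\begin{equation}
\label{eq:cutoff}
\Delta_d(\Lambda)=\sup_{\Hr,\Hr'}\inf_{\obs{S}}\norm{(\obs{S}\Ht-\Ht'\obs{S})\ind_{[0,\Lambda]}(\Ht)},
\end{equation}
where the infimum is over the unitaries for which the expression is defined. For a finite clock, set $\lambda_k=\infty$ when $k>\dim\hilbert_c$. Equations~\eqref{eq:sandwich} and~\eqref{eq:extreme-values} remain valid for $k\leq d\dim\hilbert_c$.

\begin{proposition}
\label{prop:finite}
If the clock has ground energy $0$ and no essential spectrum, and $2\leq d<\infty$, then
\begin{equation}
\label{eq:finite}
\Delta_d(\Lambda)=\max_{j:\,\lambda_j\leq\Lambda}(\lambda_{dj}-\lambda_j).
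\end{equation}
\end{proposition}
\begin{proof}
Let $\obs{S}$ map an ordered eigenbasis of $\Ht$ to one of $\Ht'$. Suppose $\lambda_k(\Ht)\leq\Lambda$, and put $j=\lceil k/d\rceil$. By~\eqref{eq:sandwich}, $\lambda_j\leq\Lambda$, and both $\lambda_k(\Ht)$ and $\lambda_k(\Ht')$ lie in $[\lambda_j,\lambda_{dj}]$. This proves the upper bound.

For the lower bound, take $\Ht=\Ht^{(0)}$ and $\Ht'=\Ht^{(a)}$, and suppose that the norm in~\eqref{eq:cutoff} equals $\epsilon$ for some $\obs{S}$. If $\lambda_j\leq\Lambda$, the first $dj$ eigenvectors of $\Ht$ have energy at most $\lambda_j$. On the image of their span, the expectation value of $\Ht'$ is at most $\lambda_j+\epsilon$. By~\eqref{eq:extreme-values}, $\lambda_j+\epsilon\geq\min\{\lambda_{dj},a\}$. Now let $a\to\infty$.
\end{proof}

\begin{corollary}
\label{cor:size}
For $\epsilon>0$ and $2\leq d<\infty$, the least dimension of a clock with $\Delta_d(\Lambda)\leq\epsilon$ is $d^{\lfloor\Lambda/\epsilon\rfloor+1}$.
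\end{corollary}
\begin{proof}
Let $s=\lfloor\Lambda/\epsilon\rfloor$. If a finite clock has $\Delta_d(\Lambda)\leq\epsilon$, equation~\eqref{eq:finite} gives by induction $\lambda_{d^t}\leq t\epsilon$ for $0\leq t\leq s+1$. So $\lambda_{d^{s+1}}$ is finite, and the clock has at least $d^{s+1}$ levels. Conversely, take $\lambda_j=\epsilon\lceil\log_dj\rceil$ for $1\leq j\leq d^{s+1}$. Then $\lambda_j\leq\Lambda$ exactly when $j\leq d^s$, and for these $j$ we have $\lambda_{dj}-\lambda_j=\epsilon$.
\end{proof}

\begin{remark}
The difference $\lambda_{dj}-\lambda_j$ is the energy needed to multiply the number of available clock states by $d$. If $\lambda_j=k_BT\ln j$, the clock has the level density of a heat bath at temperature $T$, and Theorem~\ref{thm:threshold} gives exactly
\begin{equation}
\Delta_d=k_BT\ln d,
\end{equation}
which is Landauer's cost of erasing a $d$-level system~\cite{Landauer}. Similar level counting underlies the baths of quantum thermodynamics~\cite{HO} and the embezzlement of entanglement~\cite{vDH}.
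\end{remark}

\section{Unsharp time \emph{vs.}\ ambiguity}
\label{s:meaning}

Stoica resolves the ambiguity by specifying the physical meaning of a set of observables that generates the whole algebra~\cite{Stoica}. For an ideal clock, specifying the time alone achieves nothing, because the operator~\eqref{eq:ideal-S} preserves $\obs{T}_c$. With positive energy the situation is different.

\begin{proposition}
\label{prop:time}
Let the clock be continuous with $A=(0,\infty)$, as is the free clock. Suppose that a unitary $\obs{S}$ satisfies $\obs{S}\Ht\obs{S}^{-1}=\Ht'$ and
\begin{equation}
\obs{S}\big(\obs{F}(X)\otimes\obs{I}_r\big)=\big(\obs{F}(X)\otimes\obs{I}_r'\big)\obs{S}
\end{equation}
for all Borel sets $X$. Then $\Hr'=\obs{W}\Hr\obs{W}^{-1}$ for a unitary $\obs{W}:\hilbert_r\to\hilbert_r'$. If $\obs{S}$ also maps the timeless state of an admissible $\psi$ to that of $\psi'$, then $\psi'=\obs{W}\psi$.
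\end{proposition}
\begin{proof}
The case $X=\R$ shows that $\obs{S}$ restricts to a unitary between the channels selected by $u$, which we identify with $L^2((0,\infty);\hilbert_r)$ and $L^2((0,\infty);\hilbert_r')$. For $s>0$, the operator $\obs{R}_s=\int e^{is\tau}\obs{F}(\dd\tau)$ acts there by $(\obs{R}_sh)(\varepsilon)=h(\varepsilon-s)$, with $h$ extended by zero. Since $\obs{S}$ intertwines $\obs{R}_s$ and $\obs{R}_s^\dagger$, it intertwines
\begin{equation}
\label{eq:edge}
\obs{R}_s\obs{R}_s^\dagger=\ind_{(s,\infty)}(\varepsilon).
\end{equation}
These projections generate all bounded functions of $\varepsilon$, so $\obs{S}$ acts by a field of unitaries $\obs{W}(\varepsilon)$. Intertwining $\obs{R}_s$ gives $\obs{W}(\varepsilon+s)=\obs{W}(\varepsilon)$ almost everywhere, for each $s>0$. Hence the field is a constant $\obs{W}$.

The channels are invariant under the evolution, which acts on them as $e^{-i\varepsilon\tau}e^{-i\Hr\tau}$ and $e^{-i\varepsilon\tau}e^{-i\Hr'\tau}$. Therefore $\obs{W}e^{-i\Hr\tau}=e^{-i\Hr'\tau}\obs{W}$. The seeds~\eqref{eq:seed} lie in the channels, so equation~\eqref{eq:conditional}, with $f=1$ and $\tau=0$, gives $\obs{W}\psi=\psi'$.
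\end{proof}

For the ideal clock the shifts $\obs{R}_s$ are unitary, and the product~\eqref{eq:edge} is the identity. The lower edge of the spectrum is what lets the time observable determine the clock's energy. Proposition~\ref{prop:time} takes $\obs{F}$ as given, including its channel. It does not select a preferred time observable~\cite{StoicaPreferred}, or give a meaning to the other observables of the world.

\section{Conclusion}
\label{s:conclusion}

Maximal ambiguity for histories and laws does not depend on the idealization under which it was found. I classified the clocks that have it, and showed that among those with positive energy it singles out the free clock, which hides even the dimension of the world. The same Hamiltonian characterizes the positive-energy universes that contain every finite world as a noninteracting factor. These include the Galilei-invariant ones and, outside the vacuum, the Poincar\'e-invariant ones.

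For the remaining positive-energy clocks, noninteraction does carry information about the law. Equations~\eqref{eq:threshold} and~\eqref{eq:finite} give the tolerance beyond which all of it is lost, and this tolerance is zero whenever the clock's energies fill a half-line. So Stoica's conclusion, that the bare PW structure has to be supplemented by the meaning of observables, extends to positive energy. For the free clock, the meaning of the time observable is enough to fix the law.

\appendix

\section{Proof of the interaction threshold formula}
\label{s:proof}

Distances between unitary orbits are classically studied by matching spectra, going back to Weyl and von Neumann; see~\cite{AD,Davidson}. I use this method, and give the matching in full because our operators are unbounded. Let $R$ be the right side of~\eqref{eq:threshold}, and let $C=\ess(\Hc)$.

\subsection{The lower bound}

Suppose $\obs{B}=\obs{A}+\obs{V}$ with $\norm{\obs{V}}<\epsilon$. By the definition of $\lambda_k$, we have $\abs{\lambda_k(\obs{A})-\lambda_k(\obs{B})}\leq\epsilon$.

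Also, each $x\in\ess(\obs{A})$ is within $\epsilon$ of $\ess(\obs{B})$. To see this, let $\eta=\epsilon-\norm{\obs{V}}$. On the infinite-dimensional range of $\ind_{(x-\eta,x+\eta)}(\obs{A})$, we have $\norm{(\obs{B}-x)v}\leq\epsilon\norm{v}$. If $\ind_{[x-\epsilon,x+\epsilon]}(\obs{B})$ had finite rank, it would annihilate some nonzero $v$ in this range, which would violate the inequality. So its rank is infinite, and $[x-\epsilon,x+\epsilon]$ meets $\ess(\obs{B})$.

Apply the first fact to $\Ht^{(0)}$ and $\Ht^{(a)}$, with $a\geq\lambda_k$. By~\eqref{eq:extreme-values}, $\Delta_d\geq\lambda_k-\lambda_{\lceil k/d\rceil}$. Taking $k=dj$ for finite $d$, or $k\to\infty$ for $d=\infty$, gives $\Delta_d\geq\sup_j(\lambda_{dj}-\lambda_j)$.

If $\Sigma<\infty$ and $x\geq\Sigma$, equation~\eqref{eq:extreme} shows that $x\in\ess(\Ht^{(x-\Sigma)})$, while $\ess(\Ht^{(b)})\subset C\cup[b,\infty)$. The second fact gives $\Delta_d\geq\min\{\dist(x,C),b-x\}$. Letting $b\to\infty$, we get $\Delta_d\geq g$. Hence $\Delta_d\geq R$.

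\subsection{The upper bound}

Assume $R<\infty$. Call a nonnegative operator $\obs{A}$ on an infinite-dimensional space \emph{controlled} if $C\subset\ess(\obs{A})$ and its min-max values obey the bounds~\eqref{eq:sandwich}.

Every $\Ht=\Hc\boxplus\Hr$ with a $d$-dimensional world is controlled. Indeed, for $x\in C$, take orthonormal $v_n$ with $\norm{(\Hc-x)v_n}\to0$, and unit $\varphi_n$ with $\norm{\Hr\varphi_n}\to0$. Then the vectors $v_n\otimes\varphi_n$ are orthonormal and $\norm{(\Ht-x)v_n\otimes\varphi_n}\to0$. So the next lemma proves $\Delta_d\leq R$.

\begin{lemma}
\label{lem:matching}
If $\obs{A}$ and $\obs{B}$ are controlled, then $\delta(\obs{A},\obs{B})\leq R$.
\end{lemma}
\begin{proof}
Let $\alpha_k=\lambda_k(\obs{A})$ and $\beta_k=\lambda_k(\obs{B})$. Both lie in $[\lambda_j,\lambda_{dj}]$ for $j=\lceil k/d\rceil$, so $\abs{\alpha_k-\beta_k}\leq R$.

If $\Sigma=\infty$, then $d$ is finite, because $R<\infty$. So $\alpha_k,\beta_k\to\infty$, and it suffices to map one ordered eigenbasis to the other.

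Let $\Sigma<\infty$, and fix $\eta>0$. Let $K$ be the number of indices with $\min\{\alpha_k,\beta_k\}<\Sigma-R-\eta$. For $d=\infty$ we have $R\geq\Sigma$, so $K=0$. For finite $d$ both sequences increase to $\Sigma$, so $K$ is finite. For $k\leq K$, both $\alpha_k$ and $\beta_k$ are below $\Sigma$, and hence are eigenvalues. Match the corresponding eigenvectors, at a cost of at most $R$.

The restrictions of $\obs{A}$ and $\obs{B}$ to the orthogonal complements of these eigenvectors still have $C$ in their essential spectra. Their spectra lie in $[\Sigma-R-\eta,\infty)$. Since $\Sigma\in C$ and $g\leq R$, every point of this half-line is within $R+\eta$ of $C$.

Apply the function $x\mapsto\eta\lfloor x/\eta\rfloor$ to both restrictions. This changes each by at most $\eta$ in norm, and gives operators with orthonormal eigenbases, with eigenvalues $(a_i)_{i\in\mathbb{N}}$ and $(b_j)_{j\in\mathbb{N}}$. Each $a_i$ is within $R+2\eta$ of some $x\in C$, and infinitely many $b_j$ are within $2\eta$ of this $x$. So for each $i$ there are infinitely many $j$ with
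\begin{equation}
\label{eq:close}
\abs{a_i-b_j}\leq R+4\eta .
\end{equation}
Choosing an unused $j$ at each step gives an injection $i\mapsto j$ whose pairs satisfy~\eqref{eq:close}. By symmetry there is such an injection $j\mapsto i$. The Schr\"oder-Bernstein construction gives a bijection in which every pair comes from one of the two injections. Match the eigenbases by this bijection. Undoing the rounding, we get $\delta(\obs{A},\obs{B})\leq R+6\eta$, and $\eta$ was arbitrary.
\end{proof}

\subsection{The histories}

Suppose first that the timeless states have seeds, with a common window $J$. Write $\obs{X}_B$ for multiplication by $x$ on $L^2(B)$. The cyclic subspace of $\Phi$ gives a decomposition $\Ht\cong\obs{X}_J\oplus\obs{A}$, in which $\Phi$ is the constant function $(2\pi)^{-1/2}$ on $J$.

Let $J_0\subset J_1\subset J$ be the intervals centered at $E$ with half-widths $\eta$ and $2\eta$, and write $\Ht\cong\obs{X}_{J_0}\oplus\widetilde{\Ht}$. The operator $\widetilde{\Ht}$ is obtained from $\Ht$ by replacing the summand $\obs{X}_{J_1}$ with $\obs{X}_{J_1\setminus J_0}$. These two summands act on infinite-dimensional spaces, and both are within $2\eta$ of $E\obs{I}$. Hence $\delta(\widetilde{\Ht},\Ht)\leq4\eta$. The same holds for $\Ht'$, so the triangle inequality gives
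\begin{equation}
\delta(\widetilde{\Ht},\widetilde{\Ht}')\leq R+8\eta<\epsilon
\end{equation}
for small $\eta$. Let $\obs{S}$ be the identity on $L^2(J_0)$, and on the complement a unitary with error less than $\epsilon$. Then $\obs{V}$ vanishes on $L^2(J_0)$, and~\eqref{eq:approximate} holds with the window $J_0$.

Now suppose that the timeless states are entangled unit eigenvectors. It suffices to show that the restriction $\widetilde{\Ht}$ of $\Ht$ to the orthogonal complement of $\kett{\Psi}$ is controlled. The same will hold for $\Ht'$, so we can map $\kett{\Psi}$ to $\kett{\Psi'}$ and apply Lemma~\ref{lem:matching} to the complements.

Removing an eigenvector preserves the essential spectrum and cannot lower the min-max values. It remains to check that $\lambda_k(\widetilde{\Ht})\leq\lambda_k$.

If $0$ is not an eigenvalue of $\Hr$, it belongs to $\ess(\Hr)$, and therefore to $\ess(\Ht)$. Then $\lambda_k(\widetilde{\Ht})=0$ for all $k$.

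Otherwise, let $\varphi$ be a ground state of $\Hr$. Being entangled, $\kett{\Psi}$ has a nonzero component in the invariant subspace $\hilbert_c\otimes\varphi^\perp$. This component is also an eigenvector with eigenvalue $E$. Removing it instead of $\kett{\Psi}$ gives an operator equivalent to $\widetilde{\Ht}$, and leaves $\hilbert_c\otimes\varphi$ intact. So $\widetilde{\Ht}$ has a direct summand equivalent to $\Hc$, and $\lambda_k(\widetilde{\Ht})\leq\lambda_k$. This completes the proof of Theorem~\ref{thm:threshold}.\qed

\end{document}
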